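\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bF}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Scattering for the Matrix Nonlinear
Schr\"odinger Equation with a Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Naumkin and Weder on the
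large-time asymptotics of small solutions to the matrix nonlinear
Schr\"odinger equation with a potential on the half-line. As in their theorem,
the selfadjoint boundary condition is arbitrary, the potential is generic or
exceptional, and every supercritical power is allowed. The Marchenko
transformation operator writes the solution as a function on the line plus a
localized term. A single a priori estimate, for the $H^1$ norm of the profile,
then follows from the Galilean vector field and the Fourier transform in time.
The proof needs no derivative of the potential and three moments instead of
four, and it shows that the profile converges in $H^1$.
\end{abstract}

\section{Introduction}

We consider small solutions to the initial boundary-value problem
\begin{align}
&i\partial_tu=-\partial_x^2u+Vu+\cN(|u_1|,\dots,|u_n|)\,u,
\qquad t\in\R,\ x\in\R^+,\label{eq}\\
&u(0,x)=u_0(x),\qquad x\in\R^+,\label{ini}\\
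&-B^\dagger u(t,0)+A^\dagger(\partial_xu)(t,0)=0.\label{bc}
\end{align}
Here $\R^+=(0,\infty)$, the unknown $u$ takes values in $\C^n$, and $V$ and
$\cN$ take values in the $n\times n$ matrices, with $V(x)=V(x)^\dagger$. The
constant matrices $A,B$ obey
\begin{equation}\label{AB}
B^\dagger A=A^\dagger B,\qquad A^\dagger A+B^\dagger B>0 .
\end{equation}
Every selfadjoint boundary condition has this form. The problem includes star
graphs and, after folding, equations on the line with a point interaction. See
\cite{AW} for the linear theory.

Suppose that $\cN$ vanishes to order $\alpha$ at the origin. Since linear waves
decay like $|t|^{-1/2}$, small solutions can be expected to scatter when
$\alpha>2$. For the scalar equation with a potential on the line, scattering
was proved by Weder \cite{W00} for $\alpha\geq4$, and by Cuccagna, Georgiev and
Visciglia \cite{CGV} for $2<\alpha<4$ and generic potentials. Modified
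scattering at the critical power $\alpha=2$ was obtained in
\cite{CP1,Delort,GPR,N16,N18,Stewart}, for generic potentials or under symmetry
or vanishing conditions at zero energy. Chen and Pusateri \cite{CP2} allowed an
even or odd zero-energy resonance, and Polneau \cite{Polneau} proved almost
global bounds for a general one.

Naumkin and Weder \cite[Theorem 1.1]{NW} proved scattering, with explicit rates,
for \eqref{eq}--\eqref{bc} and all $\alpha>2$. We know of no other proof of
their theorem. They work with the profile $w$ of the solution in momentum space
and bound $\partial_kw$ by integrating by parts in time. This brings in
$\partial_k^2w$ and $k^2w$, whose growth has to be controlled by a long further
series of estimates. In this paper we show that the estimate of $w$ in $H^1$
closes by itself.

\subsection{Main results}

\subsubsection{Notation}

We put $\jb x=(1+x^2)^{1/2}$, and $L^p_q$ is the space of functions $g$ with
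$\jb x^qg\in L^p$. We abbreviate the $L^p$ norm to $\|\cdot\|_p$. The Fourier
transform is $\cF g(k)=(2\pi)^{-1/2}\int_\R e^{-ikx}g(x)\,dx$. A hat always
refers to the half-line:
\[
\hat g(k):=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-ikx}g(x)\,dx,\qquad k\in\R .
\]
For $t\neq0$, with the principal branch of the square root, let
\[
M=e^{ix^2/4t},\qquad \mathcal D_t\phi(x)=(it)^{-1/2}\phi(x/t),\qquad
\cJ=x+2it\partial_x=2itM\partial_x\overline M ,
\]
\[
E(t)\phi=\cF^{-1}\big(e^{-itk^2}\phi\big),\qquad
Z(t)\phi(x)=(2it)^{-1/2}e^{ix^2/4t}\phi(x/2t).
\]

Let $H$ be the operator $-\partial_x^2+V$ with the boundary condition
\eqref{bc}. Its Jost solution $f(k,x)=e^{ikx}m(k,x)$, scattering matrix $S(k)$
and generalized Fourier map $\bF$ are recalled in Appendix~\ref{app}. We have
$S(0)=I-2P_-$, where $P_-$ is the orthogonal projector onto $\ker(S(0)+I)$.
Functions on $\R^+$ are extended to $\R$ by
\[
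\cE\phi(k)=\phi(k)\quad(k>0),\qquad \cE\phi(k)=S(k)\phi(-k)\quad(k<0).
\]
The same objects for $V=0$, with the same $A$ and $B$, are denoted by $H_0$,
$S_0$, $\bF_0$ and $\cE_0$. Constants $C$ depend only on $V,A,B,\cN$ and
$\alpha$, unless we say otherwise.

\subsubsection{Statement of the theorem}

\begin{assumption}\label{ass}
The function $\cN$ is of class $C^1$ on $\R^n$, and for some $\alpha>2$,
\[
|\cN(\mu)|\leq C|\mu|^\alpha,\qquad |\nabla\cN(\mu)|\leq C|\mu|^{\alpha-1},
\qquad\mu\in\R^n .
\]
Moreover, $\cN(|\mu_1|,\dots,|\mu_n|)$ commutes with $P_-$ for all
$\mu\in\R^n$.
\end{assumption}

\begin{theorem}\label{main}
Let $V\in L^1_3(\R^+)\cap L^\infty(\R^+)$ be selfadjoint, let \eqref{AB} and
Assumption~\ref{ass} hold, and suppose that $H$ has no negative eigenvalues.
There is $\eps_0>0$ with the following property. If
$u_0\in H^2(\R^+)\cap L^2_2(\R^+)$ satisfies the boundary condition and
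\[
\|u_0\|_{H^2}+\|u_0\|_{L^2_2}\leq\eps\leq\eps_0,
\]
then on each of the intervals $\Omega=[0,\infty)$ and $\Omega=(-\infty,0]$ the
problem \eqref{eq}--\eqref{bc} has a unique solution
\[
u\in C\big(\Omega;H^2(\R^+)\cap L^2_2(\R^+)\big)\cap C^1\big(\Omega;L^2(\R^+)\big).
\]
It satisfies
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty(\R^+)}\leq C\eps\jb t^{-1/2}.
\end{equation}
There are final states $w_{\pm\infty}\in H^1(\R^+)$, with
$\|w_{\pm\infty}\|_{H^1}\leq C\eps$, such that for $\pm t>0$,
\begin{equation}\label{as2}
\big\|u(t)-e^{-itH_0}\bF_0^\dagger w_{\pm\infty}\big\|_{L^2(\R^+)}
\leq C\eps\big(\eps^\alpha\jb t^{1-\alpha/2}+\jb t^{-1/4}\big),
\end{equation}
\begin{equation}\label{asinf}
\Big\|u(t)-\frac1{\sqrt2}M\mathcal D_t\Big(m\big(\tfrac x2,tx\big)\,
(\cE_0w_{\pm\infty})\big(\tfrac x2\big)\Big)\Big\|_{L^\infty(\R^+)}
\leq\frac{C\eps}{|t|^{1/2}}\big(\eps^\alpha\jb t^{1-\alpha/2}+\jb t^{-1/4}\big).
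\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 1.1]{NW}. There $V$ belongs to
$L^1_4$ and admits a ``regular decomposition'': it is piecewise absolutely
continuous, with a weighted integrable derivative near infinity. Such a $V$ is
bounded. Further, \cite{NW} assumes that $\cN\in C^2$ and that $u_0$ is also
small in a weighted $H^1$ space, and it states the bounds with the larger
number $\eps(1+\eps^\alpha)$ in place of $\eps$.

Two details of \eqref{asinf} need comment. First, the factor $|t|^{-1/2}$ is
printed as $\jb t^{-1/2}$ in \cite{NW}. The subtracted term has size
$|t|^{-1/2}$ as $t\to0$, so that version must be read for $|t|\geq a>0$. This is
the range in which it is proved in \cite{NW}, and there the two versions agree.
Second, for $t>0$ the operator $\cE_0$ in \eqref{asinf} has no effect, but for
$t<0$ the final state is evaluated at negative arguments. The statement in
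\cite{NW} leaves this extension unspecified. We use $\cE_0$, the extension that
underlies \eqref{as2}; see \eqref{freegroup}.
\end{remark}

\begin{remark}
The results of \cite{NW} on the line are deduced from the half-line theorem by
identifying $L^2(\R;\C^n)$ with $L^2(\R^+;\C^{2n})$. They follow from
Theorem~\ref{main} in the same way.
\end{remark}

\subsubsection{Comments on the proof}

Let $w(t)=e^{itk^2}\cE\bF u(t)$ be the profile, as in \cite{NW}, and let
$v(t)=E(t)w(t)$, a function on the whole line. Then
\[
u=v+Kv\quad\text{on }\R^+,\qquad \|\cJ v\|_2=\|\partial_kw\|_2,
\]
where $K$ is the Marchenko transformation operator. The potential enters the
nonlinear estimate only through two facts: $S$ is Lipschitz, and $K$ and
$K^\dagger$ turn bounded functions into functions that are $O(\jb x^{-2})$
together with their derivatives. In Duhamel's formula, $\partial_k$ becomes
$\cJ$, which obeys the chain rule. What is left over is localized in $x$ and
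has size $|t|^{(1-\alpha)/2}$. This is square integrable in time exactly when
$\alpha>2$, so Plancherel's theorem in $t$ controls it, except for one boundary
term at zero energy. The commutation with $P_-$ gives that term an additional
factor $|t|^{-1/4}$, which suffices.

Most of the tools are known. The use of $\cJ$ and of the factorization of the
free group is classical; see \cite{HN}. The smoothing estimate in
$L^1_xL^2_t$ was applied to weighted bounds for the profile by Chen and
Pusateri \cite{CP1,CP2}. The $L^{4/3}$ inequality in Lemma~\ref{time} is used at
zero energy by Polneau \cite{Polneau}, who also treats high and low frequencies
separately. These papers are the closest to ours in method. The reduction to
the free vector field up to localized errors appears in Stewart \cite{Stewart},
and Delort \cite{Delort} conjugates the equation by a wave operator. Weder
\cite{WLp} writes the half-line wave operators in terms of $I+K$. For Robin
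conditions in a half-space, Pausader and Xie \cite{PX} also use an extension
that intertwines with the free flow. Our contribution is to apply $I+K$ to the
nonlinear problem directly. This replaces the nonlinear spectral distribution,
the pseudodifferential bounds and the local decay estimates for derivatives in
\cite{CP1,CP2,Polneau} by pointwise inequalities. It also lets us work with a
nonlinearity that is only Lipschitz, as $\cN(|u_1|,\dots,|u_n|)u$ may be where a
component of $u$ vanishes.

\subsection{Outline of the paper}

Section~\ref{sec:proof} derives Theorem~\ref{main} from one a priori estimate,
Lemma~\ref{key}. Section~\ref{sec:aux} contains three elementary lemmas, and
Section~\ref{sec:key} proves Lemma~\ref{key}. Appendix~\ref{app} states the
standard linear scattering theory that we quote, and proves the facts about $K$
and $S$ that we need. No result of \cite{NW} is used.

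\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{The truncated problem}

For $z\in\C^n$ let
\[
N(z):=\cN(|z^*_1|,\dots,|z^*_n|)\,z^*,\qquad z^*:=z/\max(1,|z|).
\]
This is the nonlinearity of \eqref{eq} when $|z|\leq1$. The map $z\mapsto z^*$
is $1$-Lipschitz, so Assumption~\ref{ass} gives, for $z,\zeta\in\C^n$ and
$\theta\in\R$,
\begin{gather}
N(e^{i\theta}z)=e^{i\theta}N(z),\qquad
|N(z)-N(\zeta)|\leq C\min(1,|z|+|\zeta|)^\alpha\,|z-\zeta|,\label{lip}\\
|P_-N(z)|\leq C|z|^\alpha|P_-z|.\label{comm}
\end{gather}
In particular, $N$ is globally Lipschitz on $L^2(\R^+)$, and $N(0)=0$. The
first half of the next proof is the classical semigroup argument; compare
\cite{Segal} and \cite[Section 6.1]{Pazy}.

\begin{proposition}\label{local}
For $u_0\in D[H]\cap L^2_2$, the problem $i\partial_tu=Hu+N(u)$, $u(0)=u_0$, has
a solution $u\in C(\R;D[H]\cap L^2_2)\cap C^1(\R;L^2)$, and
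\begin{equation}\label{short}
\|u(t)\|_{H^2}+\|u(t)\|_{L^2_2}\leq C\big(\|u_0\|_{H^2}+\|u_0\|_{L^2_2}\big),
\qquad|t|\leq1 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $T\geq1$. In this proof $|t|\leq T$, and $C$ may depend on $T$. Picard
iteration gives a unique $u\in C(\R;L^2)$ with
\[
u(t)=e^{-itH}u_0-i\int_0^te^{-isH}g(t-s)\,ds,\qquad g:=N(u).
\]
By Gronwall's inequality, $\|u(t)\|_2\leq C\|u_0\|_2$ and
\[
\|u(t+h)-u(t)\|_2\leq C\|u(h)-u_0\|_2\leq C|h|\,\|u_0\|_{H^2},\qquad|h|\leq1 .
\]
Thus $g$ is locally Lipschitz with values in the Hilbert space $L^2$, so it is
the primitive of a locally bounded function. Differentiating the integral
equation, we see that $u\in C^1(\R;L^2)$, and
$\|\partial_tu\|_2\leq C\|u_0\|_{H^2}$. Duhamel's formula on $[t,t+h]$ now shows
that $h^{-1}(e^{-ihH}-I)u(t)\to\partial_tu(t)+ig(t)$ as $h\to0$. Hence
$u(t)\in D[H]$ and $Hu=i\partial_tu-g$. It follows that $u\in C(\R;H^2)$ and
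$\|u(t)\|_{H^2}\leq C\|u_0\|_{H^2}$.

To include the weight, let $\varphi(x)=\min((x-R)_+,R')$ with $R,R'\geq0$. Then
$\varphi$ is bounded, $\varphi(0)=0$ and $|\varphi'|\leq1$. Integration by parts
gives
\begin{align*}
\Big|\frac d{dt}\|\varphi^2u\|_2^2\Big|
&\leq8\|\varphi^2u\|_2\|\varphi\partial_xu\|_2+C\|\varphi^2u\|_2^2,\\
\|\varphi\partial_xu\|_2^2
&\leq\big(\|\varphi^2u\|_2+2\|\varphi\partial_xu\|_2\big)\|u\|_{H^2(R,\infty)} .
\end{align*}
The right-hand side of the first line is therefore at most
$C\|\varphi^2u\|_2^2+C\|u\|^2_{H^2(R,\infty)}$. We apply Gronwall's inequality
and let $R'\to\infty$:
\[
\sup_{|t|\leq T}\|(x-R)_+^2u(t)\|_2^2\leq C\|(x-R)_+^2u_0\|_2^2
+C\int_{-T}^T\|u(s)\|^2_{H^2(R,\infty)}\,ds .
\]
The case $R=0$ completes the proof of \eqref{short}. As $R\to\infty$ the
right-hand side tends to zero, so $\|u(t)\|_{L^2_2(2R,\infty)}\to0$ uniformly
for $|t|\leq T$. Together with continuity in $L^2$, this gives continuity in
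$L^2_2$.
\end{proof}

\subsection{Global solutions}

Let $u$ be the solution given by Proposition~\ref{local}, and define
\[
w(t):=e^{itk^2}\cE\bF u(t),\qquad v(t):=E(t)w(t).
\]
Since $\bF$ is unitary and diagonalizes $H$, formula \eqref{inv} gives
\begin{equation}\label{basic}
u(t)=(I+K)v(t)\ \text{ on }\R^+,\qquad
i\partial_tw=e^{itk^2}\cE\bF N(u).
\end{equation}
By Lemma~\ref{maps}, $\cE\bF u$ is continuous in $t$ with values in
$H^1(\R)\cap L^2_2(\R)$. Hence so is $w$, and $v$ is continuous with values in
$H^2(\R)\cap L^2_1(\R)$. By \eqref{short},
\begin{equation}\label{start}
\|w(\pm1)\|_{H^1(\R)}\leq C_0\eps .
\end{equation}
The following estimate is proved in Section~\ref{sec:key}.

\begin{lemma}\label{key}
Let $1\leq s<T<\infty$, fix a sign, and put
$\eta=\sup_{s\leq\pm t\leq T}\|w(t)\|_{H^1(\R)}$. Then
\[
\|w(\pm T)-w(\pm s)\|_{H^1(\R)}\leq C\eta^{\alpha+1}s^{1-\alpha/2}.
\]
\end{lemma}

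\begin{proof}[Proof of Theorem~\ref{main}]
The continuous function $\eta(T)=\sup_{1\leq\pm t\leq T}\|w(t)\|_{H^1}$
satisfies $\eta(1)\leq C_0\eps$ and $\eta(T)\leq C_0\eps+C\eta(T)^{\alpha+1}$,
by \eqref{start} and Lemma~\ref{key}. If $\eps_0$ is small, it follows that
$\eta(T)\leq2C_0\eps$ for all $T$. By Lemma~\ref{key} again, $w(t)$ has limits
$W_\pm\in H^1(\R)$ as $t\to\pm\infty$, with $\|W_\pm\|_{H^1}\leq2C_0\eps$ and
\begin{equation}\label{conv}
\|w(t)-W_\pm\|_{H^1(\R)}\leq C\eps^{\alpha+1}|t|^{1-\alpha/2},\qquad\pm t\geq1 .
\end{equation}

For $|t|\geq1$, \eqref{basic}, \eqref{Kbound} and \eqref{disp} give
$\|u(t)\|_\infty\leq C\|v(t)\|_\infty\leq C\eps|t|^{-1/2}$. With \eqref{short}
this proves \eqref{decay}. For small $\eps_0$ we thus have $|u|\leq1$, so $u$
solves the original problem \eqref{eq}--\eqref{bc}. Any solution in the stated
class is bounded on compact time intervals, and the original nonlinearity is
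Lipschitz on bounded sets. Uniqueness therefore follows from Gronwall's
inequality in $L^2$.

We define the final states by
\[
w_{+\infty}(k):=W_+(k),\qquad w_{-\infty}(k):=S_0(k)W_-(-k),\qquad k>0 .
\]
Since $S_0(k)S_0(-k)=I$, the function $d_\pm:=W_\pm-\cE_0w_{\pm\infty}$
vanishes for $\pm k>0$. By Lemma~\ref{Slip}, applied to $S_0$,
\[
\|w_{\pm\infty}\|_{H^1(\R^+)}+\|d_\pm\|_{H^1(\R\setminus\{0\})}\leq C\eps .
\]
For $0<|t|\leq1$, \eqref{as2} and \eqref{asinf} follow by estimating each term
separately, using \eqref{short} and \eqref{mbound}. Let $\pm t\geq1$. By
\eqref{basic} and \eqref{freegroup}, on $\R^+$,
\[
u(t)-e^{-itH_0}\bF_0^\dagger w_{\pm\infty}
=Kv(t)+E(t)\big(w(t)-W_\pm\big)+E(t)d_\pm .
\]
The first term is $O(\eps|t|^{-1/2})$ in $L^2(\R^+)$ by \eqref{Kbound} and
\eqref{disp}, and the second is bounded by \eqref{conv}. Since $Z(t)d_\pm=0$ on
$\R^+$, the third is $O(\eps|t|^{-1/4})$ by \eqref{sp2}. This proves
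\eqref{as2}.

Finally, fix $x>0$ and put $\phi(k)=m(k,x)w(t,k)$. By \eqref{basic} and
\eqref{marchenko}, $u(t,x)=(E(t)\phi)(x)$, and by \eqref{mbound},
$\|\phi\|_{H^1}\leq C\eps$ uniformly in $x$. So \eqref{spinf} gives
\[
\Big|u(t,x)-(2it)^{-1/2}e^{ix^2/4t}\,m\big(\tfrac x{2t},x\big)\,
w\big(t,\tfrac x{2t}\big)\Big|\leq C\eps|t|^{-3/4}.
\]
By \eqref{conv} and Sobolev's inequality, replacing $w(t)$ by $W_\pm$ here costs
at most $C\eps^{\alpha+1}|t|^{-1/2}|t|^{1-\alpha/2}$. Since
$W_\pm=\cE_0w_{\pm\infty}$ at the point $x/2t$, this is \eqref{asinf}.
\end{proof}

\section{Auxiliary estimates}\label{sec:aux}

\begin{lemma}\label{free}
Let $|t|\geq1$. For $\phi\in H^1(\R)$,
\begin{gather}
\|E(t)\phi-Z(t)\phi\|_\infty\leq C|t|^{-3/4}\|\phi\|_{H^1},\label{spinf}\\
\|E(t)\phi\|_\infty\leq C|t|^{-1/2}\|\phi\|_{H^1},\qquad
\|\cJ E(t)\phi\|_2=\|\phi'\|_2 .\label{disp}
\end{gather}
For $\phi\in H^1(\R\setminus\{0\})$,
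\begin{equation}\label{sp2}
\|E(t)\phi-Z(t)\phi\|_2\leq C|t|^{-1/4}\|\phi\|_{H^1(\R\setminus\{0\})}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for the free propagator reads $E(t)=Z(t)\cF M\cF^{-1}$. Hence
\[
E(t)\phi-Z(t)\phi=Z(t)\,\cF\big(q\cdot x\cF^{-1}\phi\big),\qquad
q(x):=\frac{e^{ix^2/4t}-1}x .
\]
By scaling, $\|q\|_2=C|t|^{-1/4}$ and $\|q\|_\infty=C|t|^{-1/2}$. If
$\phi\in H^1(\R)$, then $\|q\cdot x\cF^{-1}\phi\|_1\leq\|q\|_2\|\phi'\|_2$, which
gives \eqref{spinf} and the first part of \eqref{disp}. The second part follows
from $\cJ E(t)\phi=iE(t)\phi'$. If $\phi\in H^1(\R\setminus\{0\})$, then
$x\cF^{-1}\phi$ is the sum of an $L^2$ function and a constant, which comes from
the jump of $\phi$. Both are controlled by $\|\phi\|_{H^1(\R\setminus\{0\})}$.
Since $Z(t)$ is unitary on $L^2(\R)$, we obtain \eqref{sp2}.
\end{proof}

Fix a compact time interval $\Theta$ not containing $0$. For functions $h(t)$
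on $\Theta$ and $g(t,x)$ on $\Theta\times\R^+$ we write
\[
\tilde h(k):=\int_\Theta e^{itk^2}h(t)\,dt,\qquad
\cI g(k):=\int_\Theta e^{itk^2}\hat g(t,k)\,dt,\qquad k\in\R .
\]

\begin{lemma}\label{time}
With constants independent of $\Theta$,
\begin{gather}
\big\||k|^{1/2}\tilde h\big\|_2\leq C\|h\|_{L^2(\Theta)},\qquad
\|\tilde h\|_2\leq C\|h\|_{L^{4/3}(\Theta)},\label{t1}\\
\big\||k|^{1/2}\cI g\big\|_2\leq C\|g\|_{L^1_xL^2_t},\qquad
\|\cI g\|_2\leq\|g\|_{L^1_tL^2_x}.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Extend $h$ by zero and substitute $\lambda=k^2$. The squares of the two norms on
the left in \eqref{t1} become
\[
2\pi\int_0^\infty|\cF^{-1}h(\lambda)|^2\,d\lambda\qquad\text{and}\qquad
2\pi\int_0^\infty\lambda^{-1/2}|\cF^{-1}h(\lambda)|^2\,d\lambda .
\]
So \eqref{t1} follows from Plancherel's theorem and from the dual of the Sobolev
embedding $\dot H^{1/4}(\R)\subset L^4(\R)$. For the first bound in \eqref{t2},
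apply \eqref{t1} to $g(\cdot,x)$ and use Minkowski's inequality in $x$. For the
second, use Minkowski's inequality in $t$ and Plancherel's theorem in $x$.
\end{proof}

\begin{lemma}\label{vector}
For $\psi\in H^1(\R^+)$ and $t\neq0$, almost everywhere,
\begin{equation}\label{chain}
|\cJ N(\psi)|\leq C|\psi|^\alpha|\cJ\psi| .
\end{equation}
If $g$ is measurable and bounded from $\Theta$ into
$H^1(\R^+)\cap L^2_1(\R^+)$, then
\begin{equation}\label{dk}
\partial_k\cI g=-i\,\cI(xg)+2ik\,\cI(tg)
=-i\,\cI(\cJ g)+\sqrt{2/\pi}\int_\Theta e^{itk^2}\,t\,g(t,0)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By gauge invariance, $\cJ N(\psi)=2itM\partial_xN(\overline M\psi)$. Applying
\eqref{lip} to difference quotients gives \eqref{chain}. The first equality in
\eqref{dk} is differentiation under the integral sign. The second follows from
$ik\hat g=\widehat{\partial_xg}+(2\pi)^{-1/2}g(t,0)$.
\end{proof}

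\section{Proof of Lemma~\ref{key}}\label{sec:key}

Let $\Theta=\{t:s\leq\pm t\leq T\}$, and put
\[
\gamma(t):=\eta^{\alpha+1}|t|^{-\alpha/2},\qquad
\beta:=\eta^{\alpha+1}s^{1-\alpha/2}.
\]
Since $\alpha>2$,
\begin{equation}\label{gamma}
\|\gamma\|_{L^1(\Theta)}+\big\||t|^{1/2}\gamma\big\|_{L^2(\Theta)}
+\big\||t|^{1/4}\gamma\big\|_{L^{4/3}(\Theta)}\leq C\beta .
\end{equation}
On $\Theta\times\R^+$ we define
\[
G:=(I+K^\dagger)N(u),\qquad r:=G-N(v)=N(u)-N(v)+K^\dagger N(u).
\]
Both $G$ and $N(v)$ are bounded on $\Theta$ with values in $H^1\cap L^2_1$, so
\eqref{dk} applies to $G$, $N(v)$ and $r$. By \eqref{basic} and \eqref{dir},
\begin{equation}\label{duh}
w(\pm T,k)-w(\pm s,k)=\mp i\big(Y(k)+S(k)Y(-k)\big),\qquad Y:=\cI G .
\end{equation}

\subsection{Pointwise bounds}

By \eqref{disp}, $\|v\|_2+\|\cJ v\|_2\leq2\eta$ and
$\|v\|_\infty\leq C\eta|t|^{-1/2}$. By \eqref{Kbound}, any bounded function
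$\psi$ satisfies
\[
|K\psi|\leq C\jb x^{-2}\|\psi\|_\infty,\qquad
|\cJ K\psi|\leq C\big(\jb x^{-1}+|t|\jb x^{-2}\big)\|\psi\|_\infty,
\]
and the same holds for $K^\dagger$. We use these bounds for $Kv=u-v$ and for
$K^\dagger N(u)$. Together with \eqref{lip} and \eqref{chain}, they give
\begin{gather}
|G|+|N(v)|+\jb x^2|r|\leq C|t|^{-1/2}\gamma,\qquad
\|G\|_2+\|\cJ N(v)\|_2\leq C\gamma,\label{p1}\\
|\cJ G|\leq C\big(\eta^\alpha|t|^{-\alpha/2}|\cJ v|+\gamma\jb x^{-1}\big)
+C|t|^{1/2}\gamma\jb x^{-2}.\label{p2}
\end{gather}
In particular, $\|Y\|_2\leq C\beta$ by \eqref{t2} and \eqref{gamma}. The matrix
$S$ is unitary and $S'$ is bounded (Lemma~\ref{Slip}). In view of \eqref{duh},
it remains to show that
\begin{equation}\label{goal}
\|Y'(k)-S(k)Y'(-k)\|_{L^2(\R)}\leq C\beta .
\end{equation}

\subsection{The region $|k|\geq1$}

Split $\cJ G=g_1+g_2$ in proportion to the two terms on the right of
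\eqref{p2}. By \eqref{gamma} and \eqref{p1},
\[
\|g_1\|_{L^1_tL^2_x}+\|g_2\|_{L^1_xL^2_t}+\|t\,G(t,0)\|_{L^2(\Theta)}\leq C\beta .
\]
The second form of \eqref{dk} and Lemma~\ref{time} now give
$\|Y'\|_{L^2(|k|\geq1)}\leq C\beta$.

\subsection{The region $|k|\leq1$}

We write $G=N(v)+r$, and we apply the second form of \eqref{dk} to $N(v)$ and
the first form to $r$:
\[
Y'=\tilde h-i\,\cI\big(\cJ N(v)+xr\big)+2ik\,\cI(tr),\qquad
h(t):=\sqrt{2/\pi}\;t\,N(v(t,0)).
\]
By \eqref{gamma} and \eqref{p1},
\[
\|\cJ N(v)+xr\|_{L^1_tL^2_x}+\|tr\|_{L^1_xL^2_t}+\|h\|_{L^2(\Theta)}\leq C\beta .
\]
Since $|k|\leq|k|^{1/2}$, \eqref{t2} gives
$\|Y'-\tilde h\|_{L^2(|k|\leq1)}\leq C\beta$. The function $\tilde h$ is even,
so its contribution to \eqref{goal} is
\[
(I-S(k))\tilde h(k)=(S(0)-S(k))\tilde h(k)+2P_-\tilde h(k).
\]
We have $|S(0)-S(k)|\leq C|k|^{1/2}$, so the first term is at most $C\beta$ in
$L^2$, by \eqref{t1}.

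For the second term, the symmetry $w(t,k)=S(k)w(t,-k)$ at $k=0$ says that
$P_-w(t,0)=0$. Thus \eqref{spinf} at $x=0$ gives
$|P_-v(t,0)|\leq C\eta|t|^{-3/4}$. By \eqref{comm},
\[
|P_-h(t)|\leq C|t|\,|v(t,0)|^\alpha\,|P_-v(t,0)|\leq C|t|^{1/4}\gamma(t).
\]
Hence $\|P_-\tilde h\|_2\leq C\|P_-h\|_{L^{4/3}(\Theta)}\leq C\beta$, by
\eqref{t1} and \eqref{gamma}. This proves \eqref{goal} and
Lemma~\ref{key}.\qed

\appendix

\section{The linear matrix Schr\"odinger equation on the half-line}\label{app}

In this appendix $V\in L^1_3\cap L^\infty$ is selfadjoint and \eqref{AB} holds.
The case $V=0$ is included. The number $k$ is real, and a prime on $f$ or $\Psi$
denotes $\partial_x$. We put $\sigma(x)=\int_x^\infty|V(y)|\,dy$, so that
$\sigma(x)\leq C\jb x^{-3}$ and $\sigma\in L^1_2$.

\subsection{Results that we quote}

\begin{enumerate}
\item[(L1)] \cite[Section 3.5]{AW}. The operator $H$ is selfadjoint on
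$D[H]=\{\psi\in H^2(\R^+):-B^\dagger\psi(0)+A^\dagger\psi'(0)=0\}$. Its graph
norm is equivalent to the $H^2$ norm.

\item[(L2)] \cite[Chapter I]{AM}, \cite[Section 3.2]{AW}. The Jost solution of
$-f''+Vf=k^2f$ is the bounded solution of the Volterra equation
$f(k,x)=e^{ikx}I+\int_x^\infty k^{-1}\sin(k(y-x))V(y)f(k,y)\,dy$. It has the
representation
\begin{equation}\label{marchenko}
f(k,x)=e^{ikx}I+\int_x^\infty K(x,y)e^{iky}\,dy .
\end{equation}
On $0\leq x\leq y$ the kernel is continuous, and it is absolutely continuous in
each variable. With $z=(x+y)/2$ it satisfies
\[
|K(x,y)|\leq C\sigma(z),\qquad
|\partial_xK(x,y)|+|\partial_yK(x,y)|\leq C\big(|V(z)|+\sigma(z)\big)
\quad\text{a.e.}
\]

\item[(L3)] \cite[Sections 3.2 and 3.8]{AW}. The Jost matrix
$J(k)=f(-k,0)^\dagger B-f'(-k,0)^\dagger A$ is invertible for $k\neq0$. The
scattering matrix $S(k)=-J(-k)J(k)^{-1}$ extends continuously to $k=0$, and
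$S(-k)=S(k)^\dagger=S(k)^{-1}$. The physical solution
$\Psi(k,x)=f(-k,x)+f(k,x)S(k)$ satisfies the boundary condition.

\item[(L4)] \cite[Theorems 3.11.1 and 4.3.3, Proposition 4.3.4]{AW}. The
operator $H$ has no singular continuous spectrum and no eigenvalues in
$[0,\infty)$. The map
\[
\bF g(k)=\frac1{\sqrt{2\pi}}\int_0^\infty\Psi(-k,x)^\dagger g(x)\,dx,\qquad k>0,
\]
extends to a partial isometry from the absolutely continuous subspace of $H$
onto $L^2(\R^+)$, and it carries $H$ to multiplication by $k^2$. In particular,
$\bF$ is unitary if $H$ has no negative eigenvalues.
\end{enumerate}

\subsection{The transformation operator}

We write
\[
K\psi(x)=\int_x^\infty K(x,y)\psi(y)\,dy,\qquad
K^\dagger\psi(x)=\int_0^xK(y,x)^\dagger\psi(y)\,dy,\qquad x>0 .
\]

\begin{lemma}\label{Klem}
The operators $K$ and $K^\dagger$ are bounded from $L^2(\R^+)$ into
$L^2_1(\R^+)$, and
\begin{gather}
|K\psi|+|\partial_xK\psi|+|K^\dagger\psi|+|\partial_xK^\dagger\psi|
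\leq C\jb x^{-2}\|\psi\|_\infty,\label{Kbound}\\
|m(k,x)|+|\partial_km(k,x)|\leq C,\qquad k\in\R,\ x\geq0 .\label{mbound}
\end{gather}
Moreover, for $g,\phi\in L^2(\R^+)$,
\begin{align}
\cE\bF g(k)&=\hat G(k)+S(k)\hat G(-k),\qquad G=(I+K^\dagger)g,\quad k\in\R,
\label{dir}\\
\bF^\dagger\phi&=(I+K)\big(\cF^{-1}\cE\phi\big)\big|_{\R^+},\label{inv}\\
e^{-itH_0}\bF_0^\dagger\phi&=\big(E(t)\cE_0\phi\big)\big|_{\R^+}.\label{freegroup}
\end{align}
\end{lemma}

\begin{proof}
The kernel $\jb{x+y}K(x,y)$ is $O(\jb{x+y}^{-2})$, hence square integrable.
This gives the first assertion. By (L2), the left-hand side of \eqref{Kbound} is
at most
\[
C\Big(\sigma(x)+\int_{x/2}^\infty\big(|V(z)|+\sigma(z)\big)\,dz\Big)\|\psi\|_\infty
\leq C\jb x^{-2}\|\psi\|_\infty .
\]
Estimate \eqref{mbound} follows from
$m(k,x)=I+\int_x^\infty K(x,y)e^{ik(y-x)}dy$.

We have $\Psi(-k,x)^\dagger=f(k,x)^\dagger+S(k)f(-k,x)^\dagger$. Inserting
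\eqref{marchenko} gives \eqref{dir} for $k>0$, and $S(k)S(-k)=I$ gives it for
$k<0$. Similarly,
$\bF^\dagger\phi(x)=(2\pi)^{-1/2}\int_\R f(k,x)\cE\phi(k)\,dk$, which is
\eqref{inv}. These computations are valid for integrable $g$ and $\phi$, and
they extend to $L^2$ by continuity. Finally, \eqref{freegroup} is \eqref{inv}
for $V=0$, combined with
$e^{-itH_0}\bF_0^\dagger=\bF_0^\dagger e^{-itk^2}$.
\end{proof}

\subsection{The scattering matrix}

The next lemma is known \cite{WLp}. We include a short proof. The idea of
dividing by $k$ on the kernel of $J(0)$ comes from the small-energy analysis in
\cite{AKW}.

\begin{lemma}\label{Slip}
We have $S\in C^1(\R)$, and $S'$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{marchenko}, $f$ is $C^2$ in $k$, and
$|\partial_k^jf(k,x)|\leq C\jb x^j$ for $j=0,1,2$. The Volterra equation gives
\[
f'(k,x)=ike^{ikx}I-\int_x^\infty\cos(k(y-x))V(y)f(k,y)\,dy .
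\]
Hence $J\in C^2(\R)$, and $J'$ is bounded.

By \eqref{AB}, the pairs $(\psi(0),\psi'(0))$ that satisfy the boundary
condition are exactly the pairs $(A\xi,B\xi)$, $\xi\in\C^n$. So
$\Psi(k,0)=A\Gamma(k)$ and $\Psi'(k,0)=B\Gamma(k)$ for a matrix $\Gamma(k)$, and
\[
|\Gamma(k)|\leq C\big(|\Psi(k,0)|+|\Psi'(k,0)|\big)\leq C\jb k .
\]
The Wronskian $f(-k,x)^\dagger\Psi'(k,x)-f'(-k,x)^\dagger\Psi(k,x)$ is
independent of $x$. Evaluating it at $0$ and at $\infty$ gives
$J(k)\Gamma(k)=-2ikI$. Therefore
\begin{equation}\label{Jinv}
|J(k)^{-1}|\leq C\jb k/|k| .
\end{equation}
It follows that $S'(k)=\big(J'(-k)-S(k)J'(k)\big)J(k)^{-1}$ is continuous for
$k\neq0$ and bounded for $|k|\geq1$.

Let $Q$ be the orthogonal projector onto $\ker J(0)$. Since $J\in C^2$ and
$J(0)Q=0$, the matrix $L(k)=J(k)(I-Q+k^{-1}Q)$ extends to a $C^1$ function on
$\R$. Suppose that $L(0)\xi=0$. Then $L(k)\xi=O(k)$, so by \eqref{Jinv} the
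vector $(I-Q+k^{-1}Q)\xi$ stays bounded as $k\to0$. This forces $Q\xi=0$. Then
$J(0)\xi=L(0)\xi=0$, and so $\xi=Q\xi=0$. Thus $L(0)$ is invertible, and
\[
S(k)=-L(-k)(I-2Q)L(k)^{-1}
\]
is $C^1$ near $k=0$.
\end{proof}

\begin{lemma}\label{maps}
The map $\cE\bF$ is bounded from $L^2_1(\R^+)$ into $H^1(\R)$, and from $D[H]$
into $L^2_2(\R)$.
\end{lemma}

\begin{proof}
If $g\in L^2_1$, then $G=(I+K^\dagger)g\in L^2_1$ by Lemma~\ref{Klem}, so
$\hat G\in H^1(\R)$. The first assertion follows from \eqref{dir} and
Lemma~\ref{Slip}. The second follows from $k^2\bF g=\bF Hg$ and the unitarity
of $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Agranovich Z. S., and Marchenko V. A., \textit{The Inverse Problem
of Scattering Theory}, Gordon and Breach, New York, 1963.

\bibitem{AKW} Aktosun T., Klaus M., and Weder R., Small-energy analysis for the
self-adjoint matrix Schr\"odinger operator on the half line, J. Math. Phys.
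\textbf{52} (2011) 102101.

\bibitem{AW} Aktosun T., and Weder R., \textit{Direct and Inverse Scattering for
the Matrix Schr\"odinger Equation}, Applied Mathematical Sciences \textbf{203},
Springer, 2021.

\bibitem{CP1} Chen G., and Pusateri F., The 1d nonlinear Schr\"odinger equation
with a weighted $L^1$ potential, arXiv:1912.10949.

\bibitem{CP2} Chen G., and Pusateri F., On the 1d cubic NLS with a non-generic
potential, arXiv:2205.01487.

\bibitem{CGV} Cuccagna S., Georgiev V., and Visciglia N., Decay and scattering
of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential,
Comm. Pure Appl. Math. \textbf{67} (2014) 957--981.

\bibitem{Delort} Delort J.-M., Modified scattering for odd solutions of cubic
nonlinear Schr\"odinger equations with potential in dimension one, preprint
hal-01396705 (2016).

\bibitem{GPR} Germain P., Pusateri F., and Rousset F., The nonlinear
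Schr\"odinger equation with a potential, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{35} (2018) 1477--1530.

\bibitem{HN} Hayashi N., and Naumkin P. I., Asymptotics for large time of
solutions to the nonlinear Schr\"odinger and Hartree equations, Amer. J. Math.
\textbf{120} (1998) 369--389.

\bibitem{N16} Naumkin I., Sharp asymptotic behavior of solutions for cubic
nonlinear Schr\"odinger equations with a potential, J. Math. Phys. \textbf{57}
(2016).

\bibitem{N18} Naumkin I., Nonlinear Schr\"odinger equations with exceptional
potentials, J. Differential Equations \textbf{265} (2018) 4575--4631.

\bibitem{NW} Naumkin I., and Weder R., The matrix nonlinear Schr\"odinger
equation with a potential, arXiv:2209.04969 (2022).

\bibitem{PX} Pausader B., and Xie M., A physical-space approach to modified
scattering for the 3D Hartree equation: full-space and Robin half-space,
arXiv:2610.21002 (2026).

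\bibitem{Pazy} Pazy A., \textit{Semigroups of Linear Operators and Applications
to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{Polneau} Polneau N., Long time behavior of small solutions of NLS with
non-generic potentials in one dimension, arXiv:2607.01509 (2026).

\bibitem{Segal} Segal I. E., Non-linear semi-groups, Ann. of Math. (2)
\textbf{78} (1963) 339--364.

\bibitem{Stewart} Stewart G., Asymptotics for the cubic 1D NLS with a slowly
decaying potential, arXiv:2408.03391.

\bibitem{W00} Weder R., $L^p$--$L^{p'}$ estimates for the Schr\"odinger equation
on the line and inverse scattering for the nonlinear Schr\"odinger equation with
a potential, J. Funct. Anal. \textbf{170} (2000) 37--68.

\bibitem{WLp} Weder R., The $L^p$ boundedness of the wave operators for matrix
Schr\"odinger equations, arXiv:1912.12793.

\end{thebibliography}
\end{document}
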